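# A short proof of the eventual quasi-linearity of the Minkowski length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Soprunov and Soprunova proved that the Minkowski length $L(tP)$ of the dilates of a lattice polytope is eventually quasi-linear in $t$. We give a short, self-contained proof. One application of Dickson's lemma shows that a fixed finite set of segments computes $L(tP)$ for every $t$. A parity argument extends the proof to all the lengths $L_n$. Two examples show that the statements are sharp, and one of them settles two problems of Soprunov and Soprunova.

## 1. Statements and previous work

Write $\mathbb N=\{0,1,2,\dots\}$, and let $P\subset\mathbb R^d$ be a lattice polytope. For $1\le n\le d$, the *$n$-th Minkowski length* $L_n(P)$ is the largest number of positive-dimensional lattice polytopes whose Minkowski sum has dimension at most $n$ and lies in $P$. The *Minkowski length*, introduced in [7], is $L=L_d$, and $L_1$ is the lattice diameter. Put
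$$\lambda_n=\sup_{t\in\mathbb N,\ t\ge1}\frac{L_n(tP)}{t},\qquad \lambda=\lambda_d .$$

We prove the main results of Soprunov and Soprunova [8]. Numbering refers to the arXiv version of that paper.

**Theorem 1** ([8, Theorems 2.15 and 2.20]). *There is an integer $k\ge1$ with $L(kP)=k\lambda$. For every such $k$, in particular the least one, and every $0\le r<k$, there is an integer $c_r$ with $L(rP)\le c_r\le r\lambda$ such that*
$$L\big((qk+r)P\big)=qk\lambda+c_r\qquad\text{for all large }q\in\mathbb N .$$

**Theorem 2** (cf. [8, Remarks 2.16 and 2.21]). *Let $1\le n\le d$. There are an integer $k\ge1$ with $L_n(kP)=k\lambda_n$ and integers $c_r\le r\lambda_n$, for $0\le r<k$, such that*
$$L_n\big((qk+r)P\big)=qk\lambda_n+c_r\qquad\text{for all large }q\in\mathbb N .$$

**The known proof.** To my knowledge, the only previous proof is the one in [8]. The later paper [4] quotes the theorem, and [1] proves a related result about the number of lattice diameter segments of $tP$.

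The difficulty is that infinitely many segment directions become available as $t$ grows. In [8] they are reduced to finitely many, for nearly optimal decompositions, using:

- the bound $2^d-1$ from [2] on the number of distinct summands of an inclusion-minimal optimal decomposition;
- the formula $L(t\Delta)=t$ for unimodular simplices, which gives $\lambda<\infty$;
- the finiteness of the set of directions of long chords of $P$;
- a volume bound for parallelepipeds spanned by summands, combined with Cramer's rule;
- an $\varepsilon$–$\delta$ case analysis based on the last gap in $\lambda_1\le\dots\le\lambda_d$.

A linear program and a monotonicity argument then finish the proof.

**What is new.**

1. For Theorem 1, all five ingredients are replaced by one application of Dickson's lemma. We compare segments by how far they extend towards each facet of $P$, instead of comparing decompositions by inclusion. This also gives a stronger finiteness statement: one finite set of segments is exactly optimal for every $t$.
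2. Theorem 2 is obtained in [8] by remarking that the same proof works for $L_n$. That proof uses the superadditivity of $t\mapsto L_n(tP)$, which can fail for $n<d$ (Example 6). Our proof of Theorem 2 does not need it.
3. Section 4, which is not used in the proofs, shows that the two extra features of Theorem 1 (the least $k$ works, and $c_r\ge L(rP)$) are false for $L_1$. It also answers Problems 2 and 3 of [8].

**Borrowed ideas.** Lemma 3 is due to Dickson [3]. Using finitely many minimal vectors for all right-hand sides of an integer program is the idea behind Graver's test sets [6]. Lemma 4 is the closing argument of [8], and is an instance of the classical asymptotic periodicity of integer programs [5]. The parity argument in Section 3 comes from [2, Proposition 2.6]. We prove everything we use from these sources.

## 2. Proof of Theorem 1

Vectors are compared coordinatewise.

**Lemma 3** (Dickson). *For any set $X$ and map $g\colon X\to\mathbb N^m$, there is a finite $X_0\subseteq X$ such that every $x\in X$ has some $x_0\in X_0$ with $g(x_0)\le g(x)$.*

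*Proof.* Every infinite sequence in $\mathbb N$ has a nondecreasing infinite subsequence. Treating one coordinate at a time, the same holds in $\mathbb N^m$. Hence $g(X)$ has only finitely many minimal elements. Every element of $g(X)$ lies above one of them, so let $X_0$ consist of one preimage of each. ∎

Each Minkowski summand can be replaced by one of its edges. So $L_n(tP)$ is the largest $\ell$ for which
$$a+[0,v_1]+\dots+[0,v_\ell]\subseteq tP, \tag{1}$$
where $a\in\mathbb Z^d$ and the $v_i\in\mathbb Z^d\setminus\{0\}$ span a space of dimension at most $n$. This number is finite, because the left side contains at least $\ell+1$ lattice points.

Write $P=\{y: Ay\le b\}$ with $A\in\mathbb Z^{m\times d}$ and $b\in\mathbb Z^m$. For $v\in\mathbb Z^d$, let
$$h(v)=\max(Av,0)\in\mathbb N^m,$$
with the maximum taken coordinatewise. The maximum of a row $u$ of $A$ on $[0,v]$ is $\max(u\cdot v,0)$, and maxima of linear forms add under Minkowski sums. Hence, for $a\in\mathbb R^d$ and real $x_i\ge0$,
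$$a+\sum_i x_i[0,v_i]\subseteq tP\iff Aa+\sum_i x_i\,h(v_i)\le tb. \tag{2}$$

For a finite list $V=(v_1,\dots,v_M)$ of nonzero lattice vectors and $t\in\mathbb N$, let $f_V(t)$ be the maximum of $\sum x_i$ over the solutions $(a,x)\in\mathbb Z^d\times\mathbb N^M$ of (2). Equivalently, $f_V(t)$ is the largest number of segments in a sum as in (1) whose vectors are taken from $V$, with repetition allowed and no restriction on the dimension.

**Lemma 4.** *Let $f=f_V$.*

*(a) There is a number $\mu=\mu_V$ such that $f(t)\le t\mu$ for all $t\in\mathbb N$, with equality for all multiples of some positive integer.*

*(b) If $k\ge1$ satisfies $f(k)=k\mu$, and $r\in\mathbb N$, then $f(qk+r)-qk\mu$ is, for large $q$, a constant integer in $[f(r),\,r\mu]$.*

*Proof.* (a) Let $Q$ be the set of real solutions $(a,x)$ of (2) with $x\ge0$ and $t=1$. It contains an integer point: take a vertex $a$ of $P$ and $x=0$. It is bounded, since $a$ and $a+x_iv_i$ lie in $P$. So $Q$ is a nonempty rational polytope, and $\sum x_i$ attains its maximum $\mu$ on $Q$ at a rational vertex $z$. The real solutions for general $t$ form $tQ$. Thus $f(t)\le t\mu$, with equality whenever $tz$ is integral.

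(b) Adding solutions of (2) gives $f(t+k)\ge f(t)+f(k)=f(t)+k\mu$. So the integers $f(qk+r)-qk\mu$ are nondecreasing in $q$. They start at $f(r)$ and are at most $r\mu$ by (a), so they stabilize. ∎

**Proof of Theorem 1.** Apply Lemma 3 to $h\colon\mathbb Z^d\setminus\{0\}\to\mathbb N^m$. It gives a finite list $W$ of nonzero lattice vectors such that every nonzero lattice vector $v$ has some $w\in W$ with $h(w)\le h(v)$.

In (1), keep $a$ and replace each $v_i$ by such a $w$. The number of segments is unchanged, and by (2) the new sum still lies in $tP$. Therefore
$$L(tP)=f_W(t)\qquad\text{for all }t\in\mathbb N .$$
By Lemma 4(a), $\lambda=\mu_W$ and the supremum is attained. Lemma 4(b) is the rest of the theorem. ∎

## 3. Proof of Theorem 2

Replacing vectors one at a time may increase the dimension of their span, so we replace whole lists at once. Put $M=2^{d+1}$. Let $\mathcal V$ be the set of lists of $M$ nonzero lattice vectors, with repetition allowed, that span a space of dimension at most $n$. We claim that
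$$L_n(tP)=\max_{V\in\mathcal V}f_V(t). \tag{3}$$

The inequality $\ge$ is clear. For the converse, choose a sum (1) with $\ell=L_n(tP)$ for which the integer $\sum\|v_i\|^2$ is least. Suppose that $v_i\equiv v_j\pmod 2$ and $v_i\ne\pm v_j$. Then $w=(v_i+v_j)/2$ is a nonzero lattice vector in their span, and
$$[0,w]+[0,w]\subseteq[0,v_i]+[0,v_j],\qquad 2\|w\|^2<\|v_i\|^2+\|v_j\|^2 .$$
Replacing $v_i,v_j$ by $w,w$ contradicts minimality. So each of the $2^d$ classes modulo $2$ contains at most two distinct $v_i$. The $v_i$ therefore all belong to one list in $\mathcal V$, which proves (3).

Now apply Lemma 3 to the map
$$\mathcal V\to\mathbb N^{mM},\qquad (v_1,\dots,v_M)\mapsto\big(h(v_1),\dots,h(v_M)\big).$$
If $h(w_i)\le h(v_i)$ for all $i$, then $f_W\ge f_V$ by (2). So there is a finite $\mathcal W\subseteq\mathcal V$ with
$$L_n(tP)=\max_{W\in\mathcal W}f_W(t)\qquad\text{for all }t\in\mathbb N .$$

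By Lemma 4(a), choose $k\ge 1$ with $f_W(k)=k\mu_W$ for all $W\in\mathcal W$. Then $\lambda_n=\max_W\mu_W=L_n(kP)/k$. By Lemma 4(b), for fixed $r$ and large $q$,
$$L_n\big((qk+r)P\big)=\max_{W\in\mathcal W}\,(qk\mu_W+c_{W,r})$$
with integers $c_{W,r}\le r\mu_W$. For large $q$ the right side equals $qk\lambda_n+c_r$, where $c_r=\max\{c_{W,r}:\mu_W=\lambda_n\}\le r\lambda_n$. ∎

## 4. Sharpness

For $j=2,3$, consider the following tetrahedron, modelled on Reeve's tetrahedra:
$$T_j=\operatorname{conv}\{(0,0,0),\ (1,1,0),\ (1,0,3),\ (0,j-1,3)\}.$$
Exactly one vertical segment $E_j$ joins its bottom edge to its top edge. The segment $E_2$ lies over $(\tfrac12,\tfrac12)$, and $E_3$ lies over $(\tfrac23,\tfrac23)$. So $tE_j$ has lattice endpoints if and only if $j\mid t$.

**Example 5** (the bound $c_r\ge L_n(rP)$ can fail for $n<d$). We have
$$tT_2=\{(x,y,z):\ 3|x-y|\le z\le 3t-3|x+y-t|\}.$$
Since $0\le x,y\le t$ on $tT_2$, a non-vertical lattice segment has lattice length at most $t$, and the bottom edge attains this. Over integers $x,y$, the minimum of $|x-y|+|x+y-t|$ is $0$ for even $t$ and $1$ for odd $t$. Hence
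$$L_1(tT_2)=\begin{cases}3t,& t\text{ even},\\ \max(t,\,3t-3),& t\text{ odd}.\end{cases}$$
So in Theorem 2 the integer $k$ must be even, and $c_1=0<1=L_1(T_2)$.

**Example 6.** Let $S\subset\mathbb R^3\times\mathbb R^3\times\mathbb R$ be the $7$-dimensional lattice simplex
$$S=\operatorname{conv}\big((T_2\times\{0\}\times\{0\})\cup(\{0\}\times T_3\times\{1\})\big).$$
Then:

(i) $L_1(tS)\le3t$, with equality if and only if $2\mid t$ or $3\mid t$;

(ii) $L(tS)=3t$ for all $t\ge2$, but $L(S)<3$.

*Proof.* On $S$, the coordinates $y_3,y_6$ lie in $[0,3]$ and all the others lie in $[0,2]$. So if a real translate of $\sigma[0,v]$ lies in $S$, with $v\in\mathbb Z^7\setminus\{0\}$, then $\sigma\le3$.

Suppose $\sigma=3$. Then only $y_3$ and $y_6$ can vary along the segment, and one of them runs from $0$ to $3$. In $S$, the equality $y_3=3$ forces $y_7=0$, and $y_6=3$ forces $y_7=1$. So the segment lies in the face $T_2$ or the face $T_3$, and it equals $E_2$ or $E_3$. This proves (i).

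For (ii), scale the eight facet inequalities $Ay\le b$ of $S$ by positive integers so that the rows of $A$ sum to zero. Let $\mathbf 1$ be the all-ones vector. Then $\mathbf 1\cdot b>0$ and the image of $A$ is $\mathbf 1^\perp$. So $Aa\le z$ has a real solution $a$ exactly when $\mathbf 1\cdot z\ge0$.

Put $\rho(v)=(\mathbf 1\cdot h(v))/(\mathbf 1\cdot b)$. By (2), a real translate of $\sum x_i[0,v_i]$ lies in $tS$ if and only if $\sum x_i\rho(v_i)\le t$. Our analysis of single segments therefore gives $\rho(v)\ge\frac13$ for all nonzero lattice vectors $v$, with equality only for $v=\pm e_3,\pm e_6$. Hence $L(tS)\le3t$. Equality holds for $t=2,3$ by (i), and so for all $t\ge2$ by adding decompositions.

If $L(S)=3$, an optimal sum (1) uses only $\pm e_3,\pm e_6$. Then $y_7$ is constantly $0$ or constantly $1$ on it, so it lies in the face $T_2$ or $T_3$ and is a vertical segment. This gives $L_1(S)=3$, contradicting (i). ∎

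Example 6 has three consequences.

- **The least $k$ need not work in Theorem 2.** The least $k$ with $L_1(kS)=k\lambda_1$ is $2$, but by (i) every eventual period of $3t-L_1(tS)$ is a multiple of $6$. Superadditivity also fails: $L_1(5S)<L_1(2S)+L_1(3S)$.
- **"Eventually" cannot be dropped from Theorem 1.** By (ii), $L(tS)$ is not quasi-linear on all of $t\ge1$. This answers [8, Problem 2].
- **The Minkowski length of a lattice simplex can exceed its lattice diameter.** Indeed, $L(5S)=15>L_1(5S)$. This answers [8, Problem 3].
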